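\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\ex{\operatorname{ex}}
\def\conv{\operatorname{conv}}

\title[P\'olya-Szeg\"o inequalities for polygons]
{P\'olya-Szeg\"o-type inequalities for polygons\\ and sharp Sobolev constants for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a P\'olya-Szeg\"o type inequality in which a polygon with at most $n$ vertices is replaced by the regular $n$-gon of the same area. It implies that the regular polygon is extremal for the embedding $H^1_0\subset L^q$, for every $n\ge3$ and every $1\le q<\infty$. The cases $q=1,2$, conjectured by P\'olya and Szeg\"o, were settled very recently. Our result includes the whole superquadratic range $q>2$, general subquadratic integrands, and polygons with holes or slits. As an application we obtain a sharp comparison result for the Poisson equation.
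\end{abstract}

\maketitle

\section{Introduction}

By the P\'olya-Szeg\"o principle, a nonnegative function $u\in H^1_0(\Omega)$ on a plane domain can be replaced by a function $v$, vanishing outside the disk of the same area, in such a way that
\begin{equation}\label{PS}
\int|\nabla v|^2\le\int|\nabla u|^2\,,\qquad \int\Phi(v)=\int\Phi(u)
\end{equation}
for every nondecreasing $\Phi$ with $\Phi(0)=0$. In particular the disk minimizes, for given area, all the Sobolev constants
$$
\lambda_q(\Omega)=\min\Big\{\int_\Omega|\nabla u|^2:\ u\in H^1_0(\Omega),\ \|u\|_{L^q}=1\Big\}\,,\qquad 1\le q<\infty\,.
$$
Here $\lambda_2$ is the first Dirichlet eigenvalue and $1/\lambda_1$ is the torsional rigidity. The principle and its variants also lead to comparison results for elliptic equations (see \cite{Ta}, \cite{ADLT}, \cite{BCFM} and the monograph \cite{Ba}).

P\'olya and Szeg\"o \cite{PS} asked whether, among polygons with $n$ sides, the role of the disk is taken by the regular polygon. Steiner symmetrization gives the answer for $n=3,4$, but for $n\ge5$ it creates new sides. The answer is positive for the conformal radius \cite{So} and for the logarithmic capacity \cite{SZ}. After partial results (see \cite{BB}, \cite{CGHL}, \cite{BBF1}), Wang \cite{W} proved the conjecture for $\lambda_1$ and $\lambda_2$ in the class of simple polygons. That paper also contains results on Sobolev quotients and on stability. Further proofs were given by Bogosel, Bucur and Fragal\`a \cite{BBF2} for $\lambda_1$, and by Li \cite{Li} for $\lambda_2$.

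In this paper we prove a polygonal version of \eqref{PS} for all powers, and for all $\Phi$ which are concave functions of $t^2$. By a {\it polygon} we mean a nonempty bounded open set $P\subset\RR^2$ whose boundary is a finite union of segments, the {\it sides}, any two of which meet at most at a common endpoint. The endpoints are the {\it vertices}. We do not assume that $P$ is connected or simply connected.

Our main result is the following.

\begin{theorem}\label{main}
Let $P$ be a polygon with at most $n$ vertices, $n\ge3$, and let $P^\star$ be the regular $n$-gon of the same area. Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with $\Phi(0)=0$, and assume that
$$
\text{either }\ \Phi(t)=t^q\ \text{ with }\ 0<q<\infty,\qquad\text{or }\ t\mapsto\Phi(\sqrt t)\ \text{ is concave.}
$$
Then for every nonnegative $u\in H^1_0(P)$ there is a nonnegative $v\in H^1_0(P^\star)$ such that
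$$
\int_{P^\star}|\nabla v|^2\le\int_P|\nabla u|^2\,,\qquad \int_{P^\star}\Phi(v)=\int_P\Phi(u)\,.
$$
\end{theorem}

\noindent This answers the question of P\'olya and Szeg\"o for the whole Sobolev scale.

\begin{theorem}\label{sob}
Let $P$ and $P^\star$ be as above. Then
\begin{equation}\label{FK}
\lambda_q(P)\ge\lambda_q(P^\star)\qquad\text{for every }1\le q<\infty\,.
\end{equation}
If $q\ge2$, equality holds only if $P$ is congruent to $P^\star$.
\end{theorem}

\noindent For $q>2$ this says that the ground state energy of the Lane-Emden equation $-\Delta u=u^{q-1}$ is smallest on the regular polygon. It also shows that $\lambda_q(P^\star)$ is strictly decreasing in $n$ at fixed area, which for $q=2$ was proved with computer assistance in \cite{DGP}. As far as we know, \eqref{FK} in this generality is new for $2<q<\infty$, and so is Theorem \ref{main} for general $\Phi$. We claim no priority for \eqref{FK} when $1\le q\le2$ and $P$ is simple.

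As an application we obtain a comparison result. Data which are not square integrable correspond to the range $q>2$.

\begin{theorem}\label{comp}
Let $1<q<\infty$, $q'=q/(q-1)$ and $g\in L^{q'}(P)$. Let $Z$ be a nonnegative extremal for $\lambda_q(P^\star)$, with $\|Z\|_{L^q}=1$. If $u\in H^1_0(P)$ and $v\in H^1_0(P^\star)$ solve
$$
-\Delta u=g\ \text{ in }P\,,\qquad -\Delta v=\|g\|_{L^{q'}}Z^{q-1}\ \text{ in }P^\star\,,
$$
then $\|\nabla u\|_{L^2}\le\|\nabla v\|_{L^2}$ and $\|u\|_{L^q}\le\|v\|_{L^q}$.
\end{theorem}

The proof has three steps. We cut $P$ into convex pieces, we compare each piece with an isosceles triangle, and we show that the energy of the triangle is a convex function of its angle. This scheme is that of the recent works cited above, in particular \cite{W} and \cite{BBF2}, and it has its roots in \cite{SZ}. In the second step the area density in a conformal strip is written as an average of translates, a device which appears in \cite{W}. We prove all three steps in the form we need.

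Two difficulties arise when $q>2$. First, a function gains by concentrating in a few pieces, so that prescribing the areas of the pieces is of no use. We prescribe instead the Dirichlet integral of $u$ on each piece. Second, the linearized operator on the triangle has a negative direction, so that the maximum principle fails. We obtain the convexity from two boundary identities and a nodal domain argument, which is carried from $q=2$ to all $q>2$ by continuity. No numerical estimate is used.

The function $v$ in Theorem \ref{main} depends on $\Phi$. We do not know whether, for $n\ge5$, it can be chosen equimeasurable with $u$.

\section{Notation and preliminary results}

We write $\langle g\rangle_D$ for the mean value of $g$ over $D$. If $u(x,y)\ge0$, its Steiner symmetrization $u^\#$ in $x$ is obtained by taking the symmetric decreasing rearrangement of each function $u(\cdot,y)$. This operation preserves order and does not increase the Dirichlet integral. The Hardy-Littlewood inequality states that
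\begin{equation}\label{HL}
\int_\RR g(x)\,k(x-x_0)\,dx\le\int_\RR g^\#(x)\,k(x)\,dx
\end{equation}
if $g,k\ge0$ and $k$ is symmetric decreasing. If $x_0=0$, $k$ is strictly decreasing in $|x|$ on a symmetric interval which carries $g$, and both sides are finite and equal, then $g=g^\#$ (see \cite{Ba}, \cite{LL}).

We need a simple case of the correlation inequality of \cite{FKG}.

\begin{lemma}\label{cor}
Let $\EE$ be the expectation for a positive probability density $W_0(x,y)$ on a product of two intervals. Assume that $W_0(x,y')/W_0(x,y)$ is nondecreasing in $x$ whenever $y<y'$. Let $g,\Theta\ge0$ be integrable, with $g$ nonincreasing and $\Theta$ nondecreasing in each variable. Then $\EE[g\Theta]\le\EE[g]\,\EE[\Theta]$. The inequality is strict if $\Theta$ is strictly increasing in $x$ and $g(\cdot,y)$ is nonconstant for a set of $y$ of positive measure.
\end{lemma}

\begin{proof}
The conditional law of $x$ given $y$ increases stochastically with $y$. Hence $\EE[g|y]$ is nonincreasing and $\EE[\Theta|y]$ is nondecreasing. Chebyshev's inequality, first in $x$ and then in $y$, gives
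$$
\EE[g\Theta]\le\EE\big[\,\EE[g|y]\,\EE[\Theta|y]\,\big]\le\EE[g]\,\EE[\Theta]\,.
$$
The first inequality is strict under the additional assumptions.
\end{proof}

Apart from one approximation argument, we work with functions $\Phi$ on $\RR$ of one of the following types:
\begin{itemize}
\item[(A)] $\Phi(t)=|t|^q$ with $q\ge2$;
\item[(B)] $\Phi\in C^\infty(\RR)$, $\Phi(0)=0$, $\inf\Phi'>0$, $\Phi''$ is bounded, and $t\Phi''(t)<\Phi'(t)$ for $t\ge0$.
\end{itemize}

For $0<\beta<\pi/2$ and $h>0$, let $T=T(\beta,h)$ be the open triangle with vertices
$$
O=(0,0),\qquad A=(h,0),\qquad B=(h,h\tan\beta)\,.
$$
Its closed sides are $\Gamma_0=OA$, $\Gamma_1=OB$ and $\Gamma=AB$. Let $\HH$ be the space of functions in $H^1(T)$ which vanish on $\Gamma$. For $\tau>0$ we set
\begin{equation}\label{E}
E(\beta,\tau)=\min\Big\{\int_T|\nabla v|^2:\ v\in\HH,\ \langle\Phi(v)\rangle_T\ge\tau\Big\}\,.
\end{equation}
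This number is positive and does not depend on $h$. The minimum is attained by a nonnegative function, and every minimizer satisfies the constraint with equality. A test function depending only on $x$ shows that $E(\beta,\tau)\to0$ as $\beta\to0$. The following result is proved in Section \ref{sec:conv}.

\begin{theorem}\label{convex}
If $\Phi$ is of type {\rm(A)} or {\rm(B)}, then $E(\cdot,\tau)$ is of class $C^2$ and $E_{\beta\beta}>0$ on $(0,\pi/2)$.
\end{theorem}

\section{P\'olya-Szeg\"o type inequalities for polygons}

In this section we prove Theorems \ref{main}--\ref{comp}, assuming Theorem \ref{convex}. If $D$ is a bounded convex polygon and $\Sigma$ is one of its sides, we set $\alpha(D,\Sigma)=\pi-\omega_1-\omega_2$, where $\omega_1,\omega_2$ are the interior angles at the endpoints of $\Sigma$.

\begin{theorem}\label{cell}
Assume that $\alpha=\alpha(D,\Sigma)>0$, and let $I$ be an isosceles triangle with angle $\alpha$ at the apex. Let $\Phi$ be of type {\rm(A)} or {\rm(B)}, and let $u\in H^1(D)$ be nonnegative and vanish on $\Sigma$. Then there is a nonnegative $v\in H^1(I)$, vanishing on the base and symmetric about the axis of $I$, such that
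\begin{equation}\label{cellineq}
\int_I|\nabla v|^2\le\int_D|\nabla u|^2\,,\qquad\langle\Phi(v)\rangle_I\ge\langle\Phi(u)\rangle_D\,.
\end{equation}
If $u\ne0$ and the two means are equal, then $D$ is an isosceles triangle with base $\Sigma$ and $u$ is symmetric.
\end{theorem}

\begin{proof}
{\it Step 1: conformal coordinates.} Let $G$ map the strip $S=\RR\times(0,\pi/2)$ conformally onto $D$, with the upper boundary line going onto $\Sigma$. Let $\xi_1<\dots<\xi_k$ be the real points which correspond to the vertices off $\Sigma$, and let $\pi c_j>0$ be the exterior angles there. Then $c:=\sum c_j=1-\alpha/\pi$.

The bounded harmonic function $\arg G'(z)+\sum c_j\arg\sinh(z-\xi_j)$ is constant on each boundary line, hence affine in $y$. Thus $|G'|^2$ is a constant multiple of
$$
W(x,y)=e^{2\delta x}\prod_{j=1}^k\big(\sinh^2(x-\xi_j)+\sin^2y\big)^{-c_j}
$$
for some $\delta\in\RR$. By symmetry, the corresponding density for $I$ is
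$$
W_0(x,y)=\big(\sinh^2x+\sin^2y\big)^{-c}\,.
$$

We regard $u$ as a function on $S$. It has the same Dirichlet integral and vanishes for $y=\pi/2$, so it belongs to $H^1(S)$. Extend it evenly in $y$ and by zero. Let $u_1$ be its Steiner symmetrization in $y$, and let $v$ be the Steiner symmetrization of $u_1$ in $x$. Then $v$ is nonincreasing in $|x|$ and in $|y|$. Regarded as a function on $I$, it satisfies the first inequality in \eqref{cellineq}. Since $W$ decreases in $y$, \eqref{HL} gives
\begin{equation}\label{c1}
\int_S\Phi(u)W\le\int_S\Phi(u_1)W\,.
\end{equation}

{\it Step 2: $W$ as a mixture of Gaussians.} Put $\vartheta(s,y)=\sum_{l\in\mathbb Z}e^{-s(y+l\pi)^2}$. This is a heat kernel on the circle $\RR/\pi\mathbb Z$, so it decreases in $y\in(0,\pi/2)$. The product formula for the sine and Frullani's integral give
\begin{align}
\log\frac{\sinh^2x+\sin^2y}{\sin^2y}&=\sum_{l\in\mathbb Z}\log\Big(1+\frac{x^2}{(y+l\pi)^2}\Big)\notag\\
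&=\int_0^\infty(1-e^{-sx^2})\,\vartheta(s,y)\,\frac{ds}s\,.\label{fru}
\end{align}
Let $\EE_{x,y}$ be the expectation for independent, positive, infinitely divisible random variables $\sigma_1,\dots,\sigma_k$ with
$$
\EE_{x,y}\big[e^{-\lambda\sigma_j}\big]=\exp\Big(-c_j\int_0^\infty(1-e^{-\lambda s})\,e^{-sx^2}\vartheta(s,y)\,\frac{ds}s\Big),\qquad\lambda\ge0
$$
(see \cite[Chapter 5]{SSV}). Write $|\sigma|=\sum\sigma_j$. By \eqref{fru}, and by comparing Laplace transforms,
\begin{equation}\label{tilt}
W_0(0,y)\,\EE_{0,y}\big[e^{-|\sigma|x^2}g(\sigma)\big]=W_0(x,y)\,\EE_{x,y}[g(\sigma)]
\end{equation}
for every Borel function $g\ge0$. Completing the square, we write
$$
\sum_j\sigma_j(x-\xi_j)^2-2\delta x=|\sigma|(x-x_\sigma)^2+\mu(\sigma)\,.
$$
Then \eqref{fru} yields
$$
W(x,y)=W_0(0,y)\,\EE_{0,y}\big[e^{-\mu(\sigma)}e^{-|\sigma|(x-x_\sigma)^2}\big]\,.
$$
Set $\Theta(x,y)=\EE_{x,y}[e^{-\mu(\sigma)}]$. We apply \eqref{HL} to each Gaussian and use \eqref{tilt}. This gives
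\begin{equation}\label{c2}
\int_S\Phi(u_1)W\le\int_S\Phi(v)\,\Theta\,W_0\,,\qquad\int_SW=\int_S\Theta\,W_0\,.
\end{equation}

{\it Step 3: correlation.} The number $\mu(\sigma)$ is the minimum over $x$ of the quadratic expression above, so it is nondecreasing in each $\sigma_j$. When $|x|$ or $y$ decreases, the L\'evy measures $c_je^{-sx^2}\vartheta\,ds/s$ increase. This amounts to adding independent nonnegative variables to the $\sigma_j$. Hence $\Theta$ is nondecreasing in $|x|$ and in $y$, and it is finite by \eqref{c2}.

After normalization, $W_0$ satisfies the assumption of Lemma \ref{cor} on $(0,\infty)\times(0,\pi/2)$. That lemma, \eqref{c1} and \eqref{c2} give
$$
\frac{\int_S\Phi(u)W}{\int_SW}\le\frac{\int_S\Phi(v)\Theta W_0}{\int_S\Theta W_0}\le\frac{\int_S\Phi(v)W_0}{\int_SW_0}\,,
$$
which is the second inequality in \eqref{cellineq}.

Unless $k=1$ and $\delta=0$, the point $x_\sigma$ never coincides with all the $\xi_j$. Then $\mu$ increases strictly when all the $\sigma_j$ do, and $\Theta$ is strictly increasing in $|x|$. Since $v(x,y)\to0$ as $|x|\to\infty$, the last inequality is strict when $u\neq0$. If $k=1$ and $\delta=0$, we may take $\xi_1=0$. Then $W=W_0$, $D$ is isosceles, and equality in \eqref{c1} and \eqref{c2} forces $u=u_1=v$.
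\end{proof}

A {\it cell} is a nonempty intersection $C\ne\RR^2$ of finitely many open half-planes whose recession cone has a positive angle. We denote this angle by $\alpha(C)\in(0,\pi]$. The next lemma is a convex bisection argument in the spirit of \cite{PW}.

\begin{lemma}\label{part}
Let $V$ be a finite set of points, not all on a line, and let $K=\conv V$. Let $a,b>0$, and let $m$ be an absolutely continuous measure carried by $K$ with $m(K)+b\,\#V\le2\pi a$. Then there are finitely many disjoint cells, whose closures cover $K$, such that each of them satisfies
$$
C\cap V=\emptyset\,,\qquad m(C)\le a\,\alpha(C)-b\,.
$$
\end{lemma}

\begin{proof}
Increasing $m$, we may assume that $m(K)+b\,\#V=2\pi a$. Define the {\it excess} of a cell by
$$
\ex(C)=m(C)+b\,\#(V\cap C)+b-a\,\alpha(C)\,,
$$
and call $C$ {\it good} if $\ex(C)\le0$. We must cover $K$ by good cells which miss $V$.

{\it Step 1: splitting a good cell.} Let $C$ be good with $V\cap C\ne\emptyset$. Parametrize its recession directions counterclockwise by $\theta\in[0,\alpha(C)]$. Let $\ell_\theta$ be the line with direction $\theta$ which passes through a point of $V\cap C$ and has no such point on its right. Let $C'_\theta$ and $C''_\theta$ be the parts of $C$ on the right and on the left of $\ell_\theta$.

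The continuous function $m(C'_\theta)+b-a\theta$ is positive at $\theta=0$ and negative at $\theta=\alpha(C)$. At one of its zeros, $C'_\theta$ and $C''_\theta$ are cells with angles $\theta$ and $\alpha(C)-\theta$, and $\ex(C'_\theta)=0$. Since $\ell_\theta$ removes a point of $V\cap C$, we have $\ex(C'_\theta)+\ex(C''_\theta)\le\ex(C)$. Thus both parts are good and contain fewer points of $V$. By induction, it suffices to find disjoint good sectors whose closures cover $K$.

{\it Step 2: a reduction.} Let $v_1,\dots,v_l$ be the extreme points of $K$ in counterclockwise order, with $v_{j+l}=v_j$. We shall find at most $l$ sectors with a common apex in $K$. The excess does not change if the other points of $V$ are removed from $V$ and added to $m$ as atoms of mass $b$. Approximate these atoms by absolutely continuous measures in $K$ of the same mass. Good sectors have angles in $[b/a,\pi]$, and the excess of open sectors is lower semicontinuous when the sectors converge and the measures converge weakly. Hence we may assume that $V=\{v_1,\dots,v_l\}$.

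{\it Step 3: a fixed point.} For $z\in K\setminus V$ set
$$
\epsilon_j(z)=m\big(\conv\{z,v_j,v_{j+1}\}\big)+b-a\,\angle v_jzv_{j+1}\,.
$$
These functions are continuous and $\epsilon_1+\dots+\epsilon_l=0$. Define the $l$-periodic sequence $s_j(z)$ by $s_1=0$ and $s_{j+1}=s_j+\epsilon_j$. Let $J(z)$ be the set of indices at which it is maximal. If the counterclockwise sector with apex $z$ from $v_j$ to $v_i$ has angle at most $\pi$, then its excess is $s_i(z)-s_j(z)$.

For $j<k<j+l$, the difference $s_k(z)-s_{j+1}(z)$ has a limit $\gamma_{jk}$ as $z\to v_j$. Let $i(j)$ be the smallest $k$ in this range for which $\gamma_{jk}$ is maximal. Choose a continuous map $p:K\to K$ which equals $v_{i(j)}$ near $v_j$, for every $j$. For $0<\eta<1$ and $\zeta\in K$, the point $z=(1-\eta)\zeta+\eta p(\zeta)$ lies in $K\setminus V$. By Kakutani's theorem there is $\zeta_\eta$ such that, for the corresponding point $z_\eta$,
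$$
\zeta_\eta\in\conv\{v_k:\ k\in J(z_\eta)\}\,.
$$
Along a sequence $\eta\to0$, the set $J=J(z_\eta)$ is fixed, and $\zeta_\eta,z_\eta$ converge to a point $z_0\in\conv\{v_k:k\in J\}$.

If $z_0\notin V$, the rays from $z_0$ through the points $v_k$, $k\in J$, divide the plane into sectors with angles at most $\pi$ and zero excess.

Suppose that $z_0=v_j$, and put $i=i(j)$. Then $j\in J$, and every $k\in J$ with $j<k<j+l$ maximizes $\gamma_{jk}$. Hence $z_\eta\in\conv\{v_i,\dots,v_{j+l}\}$ for small $\eta$. Let $H$ be the open half-plane on the right of the line directed from $v_j$ to $v_i$. The sector with apex $z_\eta$ from $v_j$ to $v_i$ has angle at most $\pi$ and contains $H\cap K$. Therefore
$$
\ex(H)\le s_i(z_\eta)-s_j(z_\eta)\le0\,.
$$
If $i=j+l-1$, then $K\subset\overline H$. Otherwise the rest of $K$ is covered by the closure of the sector with apex $v_j$ from $v_i$ to $v_{j+l-1}$, whose excess is $\gamma_{j,j+l-1}-\gamma_{ji}\le0$.
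\end{proof}

\begin{lemma}\label{pieces}
Let $P$ be a polygon and let $C$ be a cell containing none of its vertices. Then $P\cap C$ has finitely many components. Each of them is a convex polygon $D$ with a side $\Sigma\subset\partial P$ such that $\alpha(D,\Sigma)\ge\alpha(C)$.
\end{lemma}

\begin{proof}
A side of $P$ which meets $C$ contains the whole intersection of its line with $C$. These chords of $C$ are bounded and pairwise disjoint. They divide $C$ into finitely many convex parts, and $P\cap C$ is a union of some of them.

Let $D$ be one of the parts contained in $P$. A ray from a point of $D$ in a recession direction of $C$ leaves $D$ through a chord $\Sigma$, which is a side of $D$. Since $\Sigma$ is bounded, no recession direction is parallel to it, so all of them cross its line in the same sense. Thus every ray from a point of $D$ in a recession direction $\xi$ meets this line inside $C$, that is, $D\subset\Sigma-\RR_+\xi$. Using the two extreme directions, we see that $D$ lies in a triangle with base $\Sigma$ and opposite angle $\alpha(C)$. The assertion follows.
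\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $\Phi$ be of type (A) or (B), and $u\ne0$. Put $\tau=\langle\Phi(u)\rangle_P$ and $F(\alpha)=2E(\alpha/2,\tau)$ for $0<\alpha<\pi$. By Theorem \ref{convex}, $F$ is strictly convex. It is positive and $F(0+)=0$, so its tangent line $a\alpha-b$ at $\alpha=2\pi/n$ has $a,b>0$. Repeated reflection of a nonnegative minimizer for $E(\pi/n,\tau)$ gives $v\in H^1_0(P^\star)$ with
$$
\langle\Phi(v)\rangle_{P^\star}=\tau\,,\qquad\int_{P^\star}|\nabla v|^2=nF(2\pi/n)=2\pi a-nb\,.
$$
Define $\kappa$ by $\kappa\int_P|\nabla u|^2=2\pi a-nb$. We have to show that $\kappa\le1$.

Apply Lemma \ref{part} to the vertices of $P$ and to the measure with density $\kappa|\nabla u|^2$, and then apply Lemma \ref{pieces}. Up to a null set, $P$ is a finite disjoint union of convex polygons $D$. Each has a side $\Sigma$ on which $u$ vanishes, and with $\alpha_D=\alpha(D,\Sigma)>0$ we have
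\begin{equation}\label{m1}
\kappa\int_D|\nabla u|^2\le a\alpha_D-b\le F(\alpha_D)\,.
\end{equation}
At least one $D$ satisfies $\langle\Phi(u)\rangle_D\ge\tau$. For this $D$, Theorem \ref{cell} gives
\begin{equation}\label{m2}
\int_D|\nabla u|^2\ge F(\alpha_D)\,.
\end{equation}
Hence $\kappa\le1$.

Now let $\Phi(t)=\Psi(t^2)$ with $\Psi$ concave; this includes the powers $q<2$. Replace $\Psi$ by a chord near $0$ and by a supporting line near infinity, and mollify. We obtain smooth, concave, nondecreasing functions $\Psi_k$, affine for large $s$, with $\Psi_k(0)=0$ and $|\Psi_k(s)-\Psi(s)|\le o(1)(1+s)$. The functions $\Phi_k(t)=\Psi_k(t^2)+t/k$, $t\ge0$, have extensions of type (B). The corresponding $v_k$ are bounded in $H^1_0(P^\star)$. A subsequence converges weakly in $H^1_0$ and strongly in $L^2$, and its limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
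Inequality \eqref{FK} follows from Theorem \ref{main}. Let $q\ge2$, assume equality, and let $u\ge0$ be an extremal for $\lambda_q(P)$. Then $\kappa=1$ in the previous proof, and equality holds in \eqref{m1} and \eqref{m2} for the piece $D$ chosen there. Strict convexity gives $\alpha_D=2\pi/n$. The function provided by Theorem \ref{cell} is a minimizer for \eqref{E} on each half of $I$, so the two means in \eqref{cellineq} are equal. Hence $D$ is isosceles and $u$ is a symmetric minimizer on it.

By reflection, $u|_D$ extends to a positive solution $\tilde u$ of its Euler equation on a regular $n$-gon $\tilde P\supset D$, vanishing on $\partial\tilde P$. Let $P_0$ be the component of $P$ containing $D$. The functions $u$ and $\tilde u$ are positive and real analytic in $P_0$ and $\tilde P$ respectively, and continuous up to the boundary. They agree on the component $\Omega$ of $P_0\cap\tilde P$ containing $D$. At a point of $\partial\Omega$ one of them vanishes, hence both do. Thus $\partial\Omega$ meets neither $P_0$ nor $\tilde P$, and $P_0=\Omega=\tilde P$. The $n$ vertices of $\tilde P$ are then all the vertices of $P$. Since $P$ lies in their convex hull, $P=\tilde P$.
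\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
By H\"older's inequality and \eqref{FK},
$$
\lambda_q(P^\star)\|u\|_{L^q}^2\le\|\nabla u\|_{L^2}^2\le\|g\|_{L^{q'}}\|u\|_{L^q}\,.
$$
For $v=\lambda_q(P^\star)^{-1}\|g\|_{L^{q'}}Z$ in place of $u$, both inequalities are equalities. The two estimates follow.
\end{proof}

\section{Nonlinear problems on triangles: convexity in the angle}\label{sec:conv}

In this section we prove Theorem \ref{convex}. From the previous section we use only Theorem \ref{cell}.

Let $U\ge0$ be a minimizer for \eqref{E}, and put $f=\Phi'$. The Lagrange multiplier is positive, and we choose $h$ so that it equals $1$. Thus
\begin{equation}\label{EL}
-\Delta U=f(U)\ \text{ in }T\,,\qquad U=0\ \text{ on }\Gamma\,,\qquad\partial_{\mathbf n}U=0\ \text{ on }\Gamma_0\cup\Gamma_1\,,
\end{equation}
where $\mathbf n$ is the outer normal. We have $U>0$ in $T$ and $U_x<0$ on $\Gamma\setminus\{B\}$. We use polar coordinates $(r,\theta)$, so that $U_\theta=xU_y-yU_x$. We write $R=|OB|$, and $\nu=(-\sin\beta,\cos\beta)$ for the outer normal on $\Gamma_1$.

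By even reflection and Schauder theory, $U$ is of class $C^3$ in $\overline T\setminus\{O,B\}$. The first singular exponents at $O$ and $B$ are $\pi/\beta$ and $\pi/(\pi-2\beta)$, and both exceed $1$. Hence (see \cite{Gr}), for some $p>2$ and $\eta>0$,
\begin{equation}\label{reg}
U\in W^{2,p}(T)\cap C^{1,\eta}(\overline T)\,,\qquad|\nabla U|\le Cd^{\,\eta}\,,\qquad|D^2U|\le Cd^{\,\eta-1}\,,
\end{equation}
where $d$ is the distance from $\{O,B\}$. These bounds are locally uniform in $\beta$, $\tau$ and, for type (A), in $q\in[2,\infty)$.

Set $\PP=\frac12|\nabla U|^2-\Phi(U)+\tau$. The tensor $M=\PP\,\mathrm{Id}-\nabla U\otimes\nabla U$ is divergence free. So for every affine vector field $X$,
$$
\int_TM:DX=\int_{\Gamma_0\cup\Gamma_1}\PP\,X\cdot\mathbf n+\int_\Gamma\big(\tau-\tfrac12U_x^2\big)X\cdot\mathbf n\,.
$$
Since $\int_T(\tau-\Phi(U))=0$, the choices $X=(x,y)$, $(1,0)$, $(0,1)$ and $(0,y)$ give in turn
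\begin{equation}\label{poh}
\int_\Gamma\big(\tau-\tfrac12U_x^2\big)=\int_{\Gamma_1}\PP=\int_{\Gamma_0}\PP=0\,,
\end{equation}
\begin{equation}\label{torque}
\int_T(U_x^2-U_y^2)=2\sin\beta\cos\beta\int_{\Gamma_1}\PP\,(r-R)\,.
\end{equation}

Let $L=-\Delta-f'(U)$, and let
$$
Q(\varphi,\psi)=\int_T\big(\nabla\varphi\cdot\nabla\psi-f'(U)\varphi\psi\big)\,,\qquad Q(\psi)=Q(\psi,\psi)\,.
$$
For $i=0,1$, let $\HH_i$ be the space of functions in $\HH$ which also vanish on $\Gamma_i$. By Theorem \ref{cell}, the even extension of $U$ across $\Gamma_0$ is a minimizer among all admissible functions on the doubled triangle, symmetric or not. Even and odd second variations give
\begin{equation}\label{second}
Q(\psi)\ge0\quad\text{if }\psi\in\HH\text{ and }\int_Tf(U)\psi=0,\quad\text{and also if }\psi\in\HH_0\,.
\end{equation}
Strict inequalities on a side are understood away from its endpoints.

\begin{lemma}\label{signs}
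We have $U_\theta>0$, $U_\nu>0$ and $U_y<0$ in $T$. Moreover
$$
U_{yy}<0\ \text{ on }\Gamma_0\,,\qquad U_{\nu\nu}<0,\ U_r\le0\ \text{ on }\Gamma_1\,,\qquad\partial_{\mathbf n}U_\theta<0\ \text{ on }\Gamma_0\cup\Gamma_1\,,
$$
and $\frac12U_x(A)^2\ge\tau$. The form $Q$ is positive definite on $\HH_0$ and on $\HH_1$.
\end{lemma}

\begin{proof}
By \eqref{second}, $Q\ge0$ on $H^1_0(T)$. A nonzero null function would be a first eigenfunction on $\HH_0$ with vanishing Cauchy data on $\Gamma_1$, which is impossible. So $L$ satisfies the maximum principle for the Dirichlet problem in $T$.

The functions $U_\theta$, $U_\nu$, $U_y$ lie in $H^1(T)$ and are annihilated by $L$. The first vanishes on $\Gamma_0\cup\Gamma_1$ and equals $y|U_x|$ on $\Gamma$. So it is positive, and Hopf's lemma gives $\partial_{\mathbf n}U_\theta<0$. On $\Gamma_0$ we then have
$$
(rU_r)_r=-rf(U)-U_{\theta\theta}/r<0\,,
$$
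hence $U_x<0$ there. Thus $U_\nu$ is positive on $\Gamma_0$ and $\Gamma$, and zero on $\Gamma_1$. It follows that $U_\nu>0$ in $T$ and $U_{\nu\nu}<0$ on $\Gamma_1$.

Next, $U_y\in\HH_0$ and
$$
Q(-U_y,\psi)=\cos\beta\int_{\Gamma_1}|U_{\nu\nu}|\,\psi\qquad\text{for }\psi\in\HH_0\,.
$$
Taking for $\psi$ the positive first eigenfunction of $Q$ on $\HH_0$, we see that the first eigenvalue is not zero. By \eqref{second} it is positive. The choice $\psi=(U_y)_+$ now gives $U_y\le0$. Hence $U_y<0$ in $T$, $U_{yy}<0$ on $\Gamma_0$, and $U_r=U_y/\sin\beta\le0$ on $\Gamma_1$. It also follows that $|U_x|$ is nonincreasing along $\Gamma$ from $A$ to $B$, so that $\frac12U_x(A)^2\ge\tau$ by \eqref{poh}.

Finally, $\partial_{\mathbf n}U_\nu=\cos\beta\,|U_{yy}|$ on $\Gamma_0$. Let $\psi$ be smooth and vanish near $\Gamma\cup\Gamma_1$. Testing $LU_\nu=0$ with $\psi^2/U_\nu$, we get
$$
Q(\psi)\ge\cos\beta\int_{\Gamma_0}\frac{|U_{yy}|}{U_\nu}\,\psi^2\,.
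$$
By density and Fatou's lemma this holds on $\HH_1$. If $\psi\in\HH_1$ and $Q(\psi)\le0$, then $\psi\in H^1_0(T)$, and so $\psi=0$.
\end{proof}

For $\psi\in H^1(T)\cap C(\overline T)$, components of $\{\psi>0\}$ and $\{\psi<0\}$ will always be taken in $\overline T$. If such a component $N$ misses $\Gamma$, then $\psi1_N\in\HH$, and Lemma \ref{signs} shows that
\begin{equation}\label{both}
Q(\psi1_N)\le0\quad\Longrightarrow\quad N\text{ meets both }\Gamma_0\text{ and }\Gamma_1\,.
\end{equation}
For $q>2$, the next lemma adapts an argument of Lin \cite{Lin}.

\begin{lemma}\label{unique}
The nonnegative minimizer is unique, and $Q$ is positive definite on $\{\psi\in\HH:\int_Tf(U)\psi=0\}$. For type {\rm(B)}, and for $q=2$, we have $Q\ge0$ on $\HH$.
\end{lemma}

\begin{proof}
For $q=2$ this is the simplicity of the first eigenvalue.

Let $\Phi$ be of type (B), and let $\psi_1>0$ be the first eigenfunction of $Q$ on $\HH$. Then $Q(U,\psi_1)=\int(f(U)-Uf'(U))\psi_1>0$, so $Q$ is positive definite. If $U_1,U_2$ are minimizers on the same triangle, then $((U_1^2+U_2^2)/2)^{1/2}$ is admissible, because $\Phi(\sqrt t)$ is concave. Its Dirichlet integral is strictly smaller than $E$ unless $U_1/U_2$ is constant. The constraint then gives $U_1=U_2$.

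Let $q>2$. We start with a remark. Suppose that $z\in\HH$ solves $-\Delta z=Vz$ with $V$ bounded and with the boundary conditions of \eqref{EL}. Suppose also that $\{z>0\}$ and $\{z<0\}$ are connected, and that each meets both $\Gamma_0$ and $\Gamma_1$. Each of these sets contains an arc from $\Gamma_0$ to $\Gamma_1$, and the arc nearer to $\Gamma$ separates the other set from $\Gamma$. So $z$ does not change sign near $\Gamma$. By unique continuation and Hopf's lemma, $z_x$ has a strict constant sign on $\Gamma$.

Let $U_1\ne U_2$ be minimizers. They have the same multiplier, so both solve \eqref{EL} on the same triangle, and $z=U_1-U_2$ changes sign. Since $f$ is strictly convex on $[0,\infty)$, the form $Q$ of $U_1$ is negative at $z1_N$ for every component $N$ of $\{z>0\}$. By \eqref{second} there is only one such component, and by \eqref{both} it meets $\Gamma_0$ and $\Gamma_1$. The same holds for $\{z<0\}$. The remark now contradicts \eqref{poh}, according to which $(U_1)_x^2$ and $(U_2)_x^2$ have the same integral over $\Gamma$.

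Finally, suppose that $0\ne z\in\HH$, $\int f(U)z=0$ and $Q(z)=0$. By \eqref{second}, $Q(z,\psi)=\lambda\int f(U)\psi$ for some $\lambda$ and all $\psi\in\HH$. Since $Q(z,U)=(2-q)\int f(U)z=0$, we get $\lambda=0$. Thus $Lz=0$, and $Q(z1_N)=0$ for every nodal domain $N$.

If there were three nodal domains, a nontrivial combination of two of the functions $z1_N$ would satisfy the same assumptions as $z$ and would vanish on an open set. This contradicts unique continuation. So there are exactly two, and the remark applies by \eqref{both}. On the other hand, $L(rU_r)=2f(U)$, and $\partial_{\mathbf n}(rU_r)=0$ on $\Gamma_0\cup\Gamma_1$. Green's formula gives
$$
h\int_\Gamma U_xz_x=2\int_Tf(U)z=0\,,
$$
a contradiction.
\end{proof}

We now vary the angle. Put $t=\tan\beta$ and $U(x,y)=v(x/h,y/(ht))$. Then $v$ minimizes $\int(tv_x^2+t^{-1}v_y^2)$ on the fixed triangle $T(\pi/4,1)$, under a constraint which does not involve $t$. By uniqueness and compactness, $v$ and $h$ depend continuously on the parameters. By Lemma \ref{unique} and the implicit function theorem, they are $C^1$ functions of $(\beta,\tau)$, with $v$ taking values in $H^1$. Therefore
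\begin{equation}\label{Eb}
E_\beta=\frac1{\sin\beta\cos\beta}\int_T(U_x^2-U_y^2)=2\int_{\Gamma_1}\PP\,(r-R)\,,
\end{equation}
and $E_\beta$ is of class $C^1$.

Let $\tau$ depend smoothly on $\beta$, and denote total derivatives in $\beta$ by a dot. The derivative of $U$ at a fixed point of the plane is
\begin{equation}\label{phi}
\phi=\dot v\Big(\frac xh,\frac y{ht}\Big)-\frac{\dot h}h\,rU_r-\frac{\dot t}t\,yU_y\,.
\end{equation}
The difference quotients of $v$ solve linear mixed problems in divergence form with bounded data. By the De Giorgi estimates they are bounded in a H\"older space, so they converge uniformly. With \eqref{reg}, this shows that $\phi\in H^1(T)\cap C(\overline T)$.

Set $w=\phi+U_\theta$, so that $w=\phi$ on $\Gamma_0\cup\Gamma_1$. Away from $O$ and $B$, elliptic regularity allows us to differentiate \eqref{EL}. We obtain $L\phi=Lw=0$ and, using Lemma \ref{signs},
\begin{equation}\label{bc}
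\begin{array}{llll}
\partial_{\mathbf n}\phi=0\,,&\quad\partial_{\mathbf n}w=\partial_{\mathbf n}U_\theta<0&\quad\text{on }\Gamma_0\,,\\[2pt]
\partial_{\mathbf n}\phi=-\partial_{\mathbf n}U_\theta>0\,,&\quad\partial_{\mathbf n}w=0&\quad\text{on }\Gamma_1\,,\\[2pt]
\phi=\dot h\,|U_x|\,,&\quad w=(\dot h+y)|U_x|&\quad\text{on }\Gamma\,.
\end{array}
\end{equation}
The Neumann data lie in $L^s$ for some $s>1$, and points have zero capacity. So for all $\psi\in\HH$,
\begin{equation}\label{weak}
Q(\phi,\psi)=\int_{\Gamma_1}\psi\,\partial_{\mathbf n}\phi\,,\qquad Q(w,\psi)=\int_{\Gamma_0}\psi\,\partial_{\mathbf n}w\,.
\end{equation}

\begin{lemma}\label{form}
We have
\begin{equation}\label{f0}
h\dot\tau=\int_{\Gamma_0}|U_{yy}|\,\phi+\dot h\,\big(\tfrac12U_x(A)^2-\tau\big)\,,
\end{equation}
\begin{equation}\label{f1}
E_{\beta\beta}+E_{\beta\tau}\dot\tau=2\int_{\Gamma_1}\big((R-r)|U_{\nu\nu}|+|U_r|\big)\phi-R^2\dot\tau\,.
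\end{equation}
\end{lemma}

\begin{proof}
We differentiate the boundary integrals in \eqref{poh} and \eqref{Eb}. To justify this, write them on the fixed triangle and integrate by parts in the difference quotient. Then only the uniform convergence of the difference quotients of $v$ and the integrable bound \eqref{reg} for $D^2U$ are needed.

On $\Gamma_0$ we have $-U_{xx}-f(U)=U_{yy}$, $U_x(O)=0$ and $\phi(A)=-\dot hU_x(A)$. Hence the derivative of $\int_{\Gamma_0}\PP=0$ is
$$
\int_{\Gamma_0}U_{yy}\,\phi-\dot h\,U_x(A)^2+h\dot\tau+\dot h\,\big(\tfrac12U_x(A)^2+\tau\big)=0\,.
$$
This is \eqref{f0}.

On $\Gamma_1$ the derivative of the trace of $U$ at fixed $r$ is $w=\phi$, and $-U_{rr}-f(U)=U_{\nu\nu}$. No endpoint terms appear, and the derivative of $\int_{\Gamma_1}\PP\,(r-R)$ is
$$
\int_{\Gamma_1}\big((r-R)U_{\nu\nu}-U_r\big)\phi-\tfrac12R^2\dot\tau-\dot R\int_{\Gamma_1}\PP\,.
$$
The last integral vanishes by \eqref{poh}, and \eqref{f1} follows from Lemma \ref{signs}.
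\end{proof}

It remains to determine the sign of $\phi$ on $\Gamma_0$ and on $\Gamma_1$. We call a component of $\{\phi<0\}$ or of $\{w>0\}$ {\it free} if it misses $\Gamma$.

\begin{lemma}\label{nodal}
{\rm(i)} A free component meets both $\Gamma_0$ and $\Gamma_1$, and it carries a function of $\HH$ at which $Q$ is negative.

{\rm(ii)} If $\phi(O)\le0$ and $\{\phi<0\}$ has no free component, then $\dot h<0$, $\phi\le0$ on $\Gamma_0$, and $\dot\tau<0$.

{\rm(iii)} If $\phi(O)\ge0$ and $\{w>0\}$ has no free component, then $\phi\ge0$ on $\Gamma_1$.
\end{lemma}

\begin{proof}
(i) If $N$ is a free component of $\{\phi<0\}$, then \eqref{weak} gives
$$
Q(\phi1_N)=\int_{\Gamma_1\cap N}\phi\,\partial_{\mathbf n}\phi\le0\,.
$$
By \eqref{both}, $N$ meets $\Gamma_0$ and $\Gamma_1$, and so the inequality is strict. The proof for $w$ is the same.

(ii) There are points arbitrarily close to $O$ at which $\phi<0$. Otherwise $\phi$ would be a nonnegative supersolution of the Neumann problem near $O$, with $\phi(O)=0$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied after a bi-Lipschitz flattening of the corner and an even reflection, would give $\phi\equiv0$ near $O$. This contradicts \eqref{bc}.

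Since no component is free, these points are joined to $\Gamma$ by paths in $\{\phi<0\}$. In particular $\dot h<0$, so that $\phi\le0$ on $\Gamma$ and $\phi(A)<0$.

Suppose that a component $N$ of $\{\phi>0\}$ meets $\Gamma_0$. It misses $O$ and $\Gamma$. If it met $\Gamma_1$, it would contain an arc separating a neighborhood of $O$ from $\Gamma$, and one of the above paths would cross this arc. So $N$ misses $\Gamma_1$, and $Q(\phi1_N)=0$ by \eqref{weak}. This contradicts \eqref{both}. Hence $\phi\le0$ on $\Gamma_0$. Now \eqref{f0} and Lemma \ref{signs} give $\dot\tau<0$.

(iii) By the same argument, applied to $-w$, points arbitrarily close to $O$ are joined by paths in $\{w>0\}$ to the set $\Gamma^+=\Gamma\cap\{y>-\dot h\}$.

Suppose that a component $N$ of $\{w<0\}$ meets $\Gamma_1$. It misses $O$ and $\overline{\Gamma^+}$. If it met $\Gamma_0$ or $\Gamma\setminus\Gamma^+$, it would contain an arc separating a neighborhood of $O$ from $\Gamma^+$, which is impossible. So $N$ misses $\Gamma_0\cup\Gamma$, and $Q(w1_N)=0$ by \eqref{weak}. This again contradicts \eqref{both}.
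\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
{\it Type} (B). Take $\dot\tau=0$. Since $Q\ge0$ on $\HH$, there are no free components. Lemma \ref{nodal}(ii) then excludes $\phi(O)\le0$. So $\phi(O)>0$, and $\phi\ge0$ on $\Gamma_1$ by Lemma \ref{nodal}(iii). Formula \eqref{f1} gives $E_{\beta\beta}>0$.

{\it Type} (A). Here $v$ is proportional to $\tau^{1/q}$. Hence $\phi(O)$ is an affine function of $\dot\tau$ with slope $U(O)/(q\tau)>0$. We choose $\dot\tau$ so that
$$
\phi(O)=0\,.
$$
By Lemma \ref{nodal}, each of the following statements implies the next one, and the last implies the first:
\begin{enumerate}
\item[(a)] $\{\phi<0\}$ has no free component;
\item[(b)] $\phi\le0$ on $\Gamma_0$;
\item[(c)] $\{w>0\}$ has no free component;
\item[(d)] $\phi\ge0$ on $\Gamma_1$.
\end{enumerate}
Fix $\beta$ and $\tau$, and let $\mathcal S$ be the set of $q\in[2,\infty)$ for which these statements hold. We claim that $\mathcal S=[2,\infty)$. By Lemmas \ref{unique} and \ref{nodal}(i), $2\in\mathcal S$.

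Transfer all functions to the fixed triangle. By uniqueness and \eqref{reg}, $v$ depends continuously on $q$ in $C^1$. Since $v>0$ in the interior, $v^{q-2}$ depends continuously on $q\in[2,\infty)$ in every $L^p$ with $p<\infty$. The linear system which determines $(\dot v,\dot h)$ therefore depends continuously on $q$, and it is invertible by Lemma \ref{unique}. Together with the H\"older bounds and \eqref{phi}, this shows that $\phi=\phi_q$ depends continuously on $q$ in the uniform norm. By (b), $\mathcal S$ is closed.

To see that $\mathcal S$ is open, let $q_j\to q\in\mathcal S$, and suppose that $\{\phi_{q_j}<0\}$ has a free component $N_j$. Let $\psi$ be the function carried by $N_j$ in Lemma \ref{nodal}(i). By the inequalities of H\"older and Sobolev,
$$
\int|\nabla\psi|^2\le C\int\psi^2\le C'|N_j|^{1/2}\int|\nabla\psi|^2\,.
$$
So $|N_j|\ge\varepsilon$ for some $\varepsilon>0$ independent of $j$.

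By (a) and Lemma \ref{nodal}(ii), the set $\{\phi_q<0\}$ is connected and contains $\Gamma\setminus\{B\}$. The function $\phi_q$ is real analytic in the interior, so $\{\phi_q=0\}$ has measure zero. Choose a compact connected set $K\subset\{\phi_q<0\}$ which contains $A$ and satisfies $|\{\phi_q\le0\}\setminus K|<\varepsilon/2$. For large $j$, uniform convergence gives $\phi_{q_j}<0$ on $K$ and $|\{\phi_{q_j}<0\}\setminus K|<\varepsilon$. Then $N_j$ meets $K$, and so it contains $A$. This is impossible for a free component, and the claim is proved.

Thus, for every $q\ge2$, we have $\phi\ge0$ on $\Gamma_1$, and $\dot\tau<0$ by Lemma \ref{nodal}(ii). Since $E(\beta,\tau)=\tau^{2/q}E(\beta,1)$, formula \eqref{f1} yields
\begin{equation}\label{last}
E_{\beta\beta}\ge|\dot\tau|\Big(R^2+\frac{2}{q\tau}\,E_\beta\Big)\,.
\end{equation}
By Lemma \ref{signs}, $|U_y|<|U_x|\tan\beta$ in $T$. Hence \eqref{Eb} gives $E_\beta>0$ for $\beta\le\pi/4$. By \eqref{last}, $E_\beta$ is strictly increasing wherever it is positive. So it remains positive on $(0,\pi/2)$, and $E_{\beta\beta}>0$ on the whole interval.
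\end{proof}

\end{document}
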